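# Universal laminations for cluster algebras from surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin and Thurston realized the cluster algebras of geometric type associated with a marked surface by lambda lengths weighted by integral laminations. We remove the restriction on coefficients. For every surface, the family of all elementary laminations is universal: each exchange pattern on the surface, normalized or not and over any coefficient group, is a specialization of it in exactly one way.

We also show that every real coefficient row decomposes uniquely, in all seeds at once, into curves and ergodic measured laminations. This settles Reading's question on the Null Tangle Property, gives universal geometric coefficients over $\mathbb Z$, $\mathbb Q$ and $\mathbb R$ for all surfaces, and determines their mutation fans.

## 1. Introduction

### Overview of the main results

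Let $(\mathbf S,\mathbf M)$ be a bordered surface with marked points. The main theorem of Fomin and Thurston [FT, Theorem 15.6] gives a geometric model for its cluster algebras of geometric type. Finitely many integer coefficient rows are encoded by a multi-lamination, and the cluster variables become laminated lambda lengths. Other coefficients are not covered, and each coefficient system needs its own multi-lamination. One that serves for all systems is given in [FT, Proposition 17.5], but only in finite type.

We remove both limitations, for every surface.

1. Every exchange pattern on $(\mathbf S,\mathbf M)$ is, in a unique way, a specialization of the pattern defined by all elementary laminations. On any finite set of seeds, its positive solutions are laminated lambda lengths.
2. Every real coefficient row is represented by a weighted sum of curves and ergodic measured laminations. The sum is unique even if negative weights and crossings are permitted.
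3. These curves and laminations give universal geometric coefficients, and they span the rays of the mutation fan.

The common idea is to recover, from shear coordinates alone, the weight of one lamination in a signed sum. A non-closed curve is detected by a single coordinate in a well-chosen triangulation. A closed curve is detected by comparing the two directions of Dehn twisting. An irrational lamination is detected by comparing three close returns of a ray to a short transversal.

### Structure of the paper

Section 2 collects preliminaries, and Section 3 states the results. Section 4 describes shear coordinates in the universal cover. Section 5 treats non-closed curves, and Section 6 deduces the theorem on arbitrary coefficients. Closed curves and irrational laminations occupy Sections 7 and 8. The remaining proofs are in Section 9.

Terminology not recalled here is that of [FT].

### Historical notes

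Universal coefficients were constructed in finite type by Fomin and Zelevinsky [FZ]. Reading [R1] introduced a geometric version for arbitrary type. For surfaces, he showed that shear coordinates of curves are universal over $\mathbb Z$ or $\mathbb Q$ when the *Null Tangle Property* holds, and asked which surfaces have it [R2].

The property was known for the surfaces of polynomial growth [R2], the once-punctured torus [R3], the four-punctured sphere [BMRV], and, most recently, the torus with one hole and one marked point [Co]. Universal real coefficients were found for the once-punctured torus in [R3] and conjectured for the four-punctured sphere in [BMRV, Section 11]. Affine type is treated in [RS]. The main theorem of [FT] was extended to orbifolds in [FeST]; we do not consider orbifolds.

Isolating a curve by the sign of one shear coordinate is Reading's strategy [R2]. Dehn twists are used for related purposes there and in [Yu]. Lemma 6.1 is a form of Fraser's separation formula [Fr]. Recovering a measure on geodesics from intersection numbers goes back to Otal [Ot], who uses non-simple curves; only simple ones are available here.

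## 2. Exchange patterns and laminations

Let $\mathbf E$ be the exchange graph of $(\mathbf S,\mathbf M)$. A *tagged triangulation* will mean a vertex of $\mathbf E$, and a *tagged arc* a member of one. Thus only plain arcs occur on a closed surface with one puncture. We write $B(T)=(b_{\alpha\gamma}(T))$ for the $n\times n$ signed adjacency matrix, $\gamma'$ for the flip of $\gamma$ in $T$, and $[x]_+=\max(x,0)$.

**Definition 2.1** (*Exchange patterns*). Let $\mathbb P$ be a torsion-free abelian group. An *exchange pattern over $\mathbb P$* is a pattern on $\mathbf E$ in the sense of [FT, Definition 2.6], with matrices $B(T)$ and with cluster variables $x_\delta$ labeled by tagged arcs. Its coefficients $p^\pm_\gamma(T)\in\mathbb P$ obey the monomial mutation rules, and
$$x_\gamma x_{\gamma'}=p^+_\gamma(T)\prod_{\alpha\in T}x_\alpha^{[b_{\alpha\gamma}(T)]_+}+p^-_\gamma(T)\prod_{\alpha\in T}x_\alpha^{[-b_{\alpha\gamma}(T)]_+}.$$
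No normalization is assumed. By [FT, Theorem 6.1], every normalized seed with matrix $B(T)$, over any semifield, generates such a pattern.

**Definition 2.2** (*Allowable curves* [R2, Section 4]). A *curve* is an integral lamination with one component. It is *allowable* unless its ends lie on the same boundary segment, or spiral into the same puncture, and it cuts out a once-punctured disk with no other marked points. Two allowable curves are *compatible* if they are disjoint, or if they differ only in the direction of spiraling at exactly one end.

Let $\mathbf b(T,L)=(b_\gamma(T,L))_{\gamma\in T}$ denote shear coordinates. We use the following known facts.

- **(F1)** The vector $\mathbf b(T,L)$ changes under flips as a coefficient row does under mutation [FT, Theorem 13.5]. That is, flipping $\gamma$ negates the entry $a_\gamma$, and adds $[a_\gamma]_+[b_{\gamma\alpha}]_+-[-a_\gamma]_+[-b_{\gamma\alpha}]_+$ to every other entry $a_\alpha$.
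- **(F2)** Compatible curves are *sign-coherent*: none of their coordinates have strictly opposite signs. The vectors $\mathbf b(T,L)$ are nonzero, and each vector in $\mathbb Z^n$ is a positive integer combination of those of pairwise compatible allowable curves [FT, Theorem 13.6], [R2, Section 4].
- **(F3)** Changing all tags at a puncture while reversing all spirals there preserves shear coordinates [FT, Definition 13.1]. This preserves $\mathbf E$ unless the surface is closed with one puncture.
- **(F4)** The elementary lamination $L_\delta$ of a tagged arc $\delta$ has $\mathbf b(T,L_\delta)=\mathbf e_\delta$ whenever $\delta\in T$ [FT, Proposition 17.3]. The mirror construction gives a curve $K_\delta$ with $\mathbf b(T,K_\delta)=-\mathbf e_\delta$. The $K_\delta$ are distinct non-closed allowable curves.

Fix a complete finite-area hyperbolic metric with geodesic boundary and cusps at $\mathbf M$. A *measured lamination* will mean a measured geodesic lamination with compact support in the interior.

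We use the standard theory [CEG, PH]. A measured lamination has finitely many minimal components, and each half-leaf is dense in its component. A transverse measure on a minimal lamination is a finite sum of ergodic ones, and non-proportional ergodic measures are linearly independent. Weighted multicurves are dense among measured laminations.

Shear coordinates of a measured lamination are defined by replacing counts with measures. Each is half an alternating sum of intersection numbers, hence is continuous. By density, (F1) continues to hold.

**Definition 2.3** (*Indecomposable laminations*). Choose one representative in each ray of ergodic measured laminations not supported on a closed curve, and call these *irrational*. An *indecomposable lamination* is an allowable curve or an irrational lamination. An irrational lamination is *compatible* with an indecomposable one if their geodesic representatives do not meet transversally.

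**Definition 2.4** (*Tangles*). A *tangle* is a finite formal sum $\Xi=\sum w_LL$ of indecomposable laminations with real weights. Its *members* are the $L$ with $w_L\ne0$.

Fix $T_0\in\mathbf E$. For $\mathbf a\in\mathbb R^n$, let $\mathbf a(T)$ be obtained by mutating the coefficient row $\mathbf a$ from $T_0$ to $T$. By (F1), (F2), homogeneity and continuity, the path does not matter. We say that $\Xi$ *represents* $\mathbf a$ if
$$\sum_L w_L\,[\pm b_\gamma(T,L)]_+=[\pm a_\gamma(T)]_+$$
for all $T$, all $\gamma\in T$, and both signs. A tangle representing $0$ is *null*.

## 3. Universality results

Introduce a variable $t_\delta$ for each tagged arc. In the direct product of the semifields $\operatorname{Trop}(t_\delta)$, put
$$P^\pm_\gamma(T)=\prod_\delta t_\delta^{[\pm b_\gamma(T,L_\delta)]_+}.$$
By (F1), these are the coefficients of a normalized pattern, the one defined by the family of all elementary laminations. Let $\mathbb P_\circ$ be the group they generate.

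**Theorem 3.1.** *Let $(x_\delta,p^\pm_\gamma(T))$ be any exchange pattern on $(\mathbf S,\mathbf M)$, over any group $\mathbb P$.*

*(a) For every finite set $\mathcal X$ of tagged triangulations there are weights $q_\delta\in\mathbb P$, all but finitely many equal to $1$, such that*
$$p^\pm_\gamma(T)=\prod_\delta q_\delta^{[\pm b_\gamma(T,L_\delta)]_+}\qquad(\gamma\in T\in\mathcal X).$$

*(b) There is a unique homomorphism $\mathbb P_\circ\to\mathbb P$ sending every $P^\pm_\gamma(T)$ to $p^\pm_\gamma(T)$. Once the initial clusters are identified, it sends each cluster variable to the corresponding $x_\delta$.*

**Corollary 3.2.** *Specialize an exchange pattern to positive real numbers, using a homomorphism $\mathbb P\to\mathbb R_{>0}$ and positive values for one cluster. For every finite $\mathcal X$ there are a finite multi-lamination $\mathbf L$ and a point of the laminated Teichmüller space $\overline{\mathcal T}(\mathbf S,\mathbf M,\mathbf L)$ at which the laminated lambda lengths and the coefficients take the given values in all seeds of $\mathcal X$.*

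**Remark 3.3.** In infinite type, finiteness of $\mathcal X$ is necessary in (a). For $\mathbb P\cong\mathbb Z$, rescaling the non-initial cluster variables produces uncountably many coefficient systems, whereas there are only countably many finitely supported families of weights.

For coefficient rows there is a global statement, with uniqueness.

**Theorem 3.4.** *(a) Every null tangle is zero.*

*(b) Every $\mathbf a\in\mathbb R^n$ is represented by a unique tangle. Its members are pairwise compatible and have positive weights. If $\mathbf a$ is integral (respectively, rational), the members are curves and the weights are integral (respectively, rational).*

For tangles of curves, part (a) is the Null Tangle Property. In [R2], only the sums $\sum w_L\mathbf b(T,L)$ are required to vanish. This is equivalent to our condition when $B(T)$ has no zero row [R1, Proposition 4.11]. The exceptions are the square and the once-punctured digon, where the weaker condition is known not to suffice; see [Co].

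**Corollary 3.5.** *The vectors $\mathbf b(T_0,L)$, for $L$ an allowable curve, are universal geometric coefficients for $B(T_0)$ over $\mathbb Z$ and over $\mathbb Q$. Together with the vectors of the irrational laminations, they are universal over $\mathbb R$. The mutation fan of $B(T_0)$ is simplicial, and its cones are spanned by the sets of pairwise compatible indecomposable laminations.*

Remark 9.2 gives the corresponding lambda lengths for real coefficient rows.

## 4. Leaves and boxes

The lifts of marked points to the circle at infinity of the universal cover will be called *vertices*. We write $(u,v)$ for the counterclockwise interval from $u$ to $v$, and $uv$ for the geodesic joining them.

**Definition 4.1** (*Cuts and leaves*). A *cut* is a Dedekind cut of the cyclically ordered set of vertices. The cuts just before and just after $u$ are denoted by $u^-$ and $u^+$. A lifted boundary segment corresponds to the cut between its two endpoints. Cuts not of the form $u^\pm$ are the limit points that are not vertices.

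A lift of a curve, or of a leaf of a measured lamination, has two ends, and each end is a cut. In particular, an end spiraling into a puncture is $u^+$ or $u^-$, according to its direction. This pair of cuts determines the lift, and we call it a *leaf*.

A leaf splits the vertices into two intervals. It crosses exactly those edges of a lifted triangulation whose endpoints it separates. Two leaves *cross* if their four ends are distinct and alternate. Leaves of one lamination never cross.

A hyperbolic deck transformation fixes exactly two cuts. A parabolic one with fixed vertex $u$ fixes exactly $u^\pm$. All other cuts are moved strictly monotonically. No leaf of an indecomposable lamination has exactly one end fixed by a hyperbolic element, since it would spiral onto a closed geodesic.

An indecomposable lamination $L$ defines an invariant measure on leaves, which is the counting measure if $L$ is a curve. For sets of vertices $X$ and $Y$, let $[X|Y]_L$ be the measure of the leaves separating $X$ from $Y$.

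Suppose that $uvx$ and $uvy$ are adjacent triangles of a lifted ideal triangulation, with $u,y,v,x$ in counterclockwise order. Call this quadrilateral *flippable* if $uv$ does not cover the inner arc of a self-folded triangle. Let $T$ be the associated tagged triangulation, and let $\gamma\in T$ correspond to $uv$. By the definition of shear coordinates,
$$[ux|vy]_L\ \text{ and }\ [uy|vx]_L\quad\text{are}\quad[b_\gamma(T,L)]_+\ \text{ and }\ [-b_\gamma(T,L)]_+,\tag{4.1}$$
in an order independent of $L$. We call these two sets of leaves *boxes*.

Every leaf in one box crosses every leaf in the other. With (F3), this shows that sign-coherence extends to all compatible indecomposable laminations.

## 5. Isolating a non-closed curve

**Proposition 5.1.** *Let $L$ be a non-closed allowable curve. There are tagged triangulations $T_k$ and arcs $\gamma_k\in T_k$ such that $b_{\gamma_k}(T_k,L)=1$, while*
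$$[b_{\gamma_k}(T_k,L')]_+\longrightarrow0$$
*for every indecomposable lamination $L'\neq L$.*

*Proof.* A flip negates the flipped coordinate. By (4.1), it therefore suffices to find decreasing boxes of flippable quadrilaterals whose intersection contains one leaf of $L$ and no other leaf of an indecomposable lamination.

*Step 1: normalization.* We may reverse the orientation of $\mathbf S$, and we may use (F3) unless the surface is closed with one puncture. Two ends of $L$ at the same puncture spiral in the same direction. So we may assume that $L$ has a leaf $\{u^+,z^+\}$. The geodesic $uz$ covers an arc $\gamma$. Since $L$ is allowable, $\gamma$ does not cut out a once-punctured monogon.

If $\gamma$ is a loop, or has both endpoints on the boundary, put $\eta=\gamma$ and $v=z$.

Otherwise we are in the *exceptional case*. Name the ends so that $z$ covers a puncture $p$ and $u$ covers a different marked point. Let $\eta$ be the loop enclosing $\gamma$ and $p$. Choose its lift $uv$ so that $u,v,z$ is a counterclockwise lift of the resulting self-folded triangle. Reverse the spirals at $p$, so that our leaf of $L$ becomes $\{u^+,z^-\}$.

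*Step 2: the quadrilaterals.* Cut $\mathbf S$ along $\eta$. Call a side of $\eta$ *closed* if it forms an entire boundary component of the cut surface, and *open* otherwise. There are three possibilities:

- If $\eta$ is not a loop, both sides are open.
- If $\eta$ is a loop at a puncture, both sides are closed.
- If $\eta$ is a loop at a boundary point, exactly one side is closed. We arrange that it faces $(v,u)$; this is automatic in the exceptional case.

We construct triangles $uvx_k$ on the side facing $(v,u)$.

If this side is open, it is followed at $v$ by a boundary segment $vx$ of $\mathbf S$, with $x^-=v^+$. Take $x_k=x$.

If it is closed, then $v=gu$, where $g$ is the deck transformation of a closed curve $c$ parallel to this side. The vertices $g^ju$ increase to a cut $g^+$ fixed by $g$. In the exceptional case $g$ is parabolic and $g^+=z^-$; take $x_k=z$. In all other cases $g$ is hyperbolic.

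Treat the side facing $(u,v)$ symmetrically, with $y_k,h,h^+$ in place of $x_k,g,g^+$. Here $u=hv$. When this side is closed, $h$ is always hyperbolic, because the thrice-punctured sphere is excluded.

It remains to choose the triangles on the hyperbolic sides. The triangles prescribed so far have disjoint interiors, so they extend to an ideal triangulation containing $\eta$. Suppose $g$ is hyperbolic, and let $uvx_0$ be the triangle on that side.

The vertex $x_0$ lies in no interval $(g^ju,g^{j+1}u)$, since these are cut off by lifts of $\eta$. Nor is it of the form $g^ju$, since an edge from $g^iu$ to $g^ju$ with $|i-j|\ge2$ crosses its own translate. Hence $x_0$ lies beyond the axis of $g$.

Powers of the Dehn twist along $c$, of the appropriate handedness, carry $uvx_0$ to triangles $uvx_k$ with $x_k$ tending to $g^+$ from beyond. If both sides are hyperbolic, twist along both curves. The required handedness is the same, because a half-turn interchanges the two sides. The twists fix $\eta$ and the prescribed triangles.

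The resulting quadrilaterals are flippable. After passing to a subsequence, the boxes $[ux_k|vy_k]$ decrease. Their intersection consists of the leaves $\ell=\{\zeta,\xi\}$ with
$$u^+\le\zeta\le h^+,\qquad v^+\le\xi\le g^+,$$
where on an open side the condition is replaced by $\zeta=u^+$ or $\xi=v^+$, respectively. Our leaf of $L$ belongs to this intersection.

*Step 3: no other leaf survives.* Let $\ell=\{\zeta,\xi\}$ be a leaf of an indecomposable lamination in the intersection. If both sides are open, then $\ell=\{u^+,v^+\}$ and we are done. So let the side facing $(v,u)$ be closed.

If $\xi\neq g^+$, then $\zeta<g\zeta$ and $\zeta<\xi<g\xi$. Since $\ell$ and $g\ell$ do not cross, we obtain
$$\xi=g^+\quad\text{or}\quad\xi\le g\zeta.\tag{5.1}$$
The first alternative can occur only in the exceptional case, as leaves do not spiral onto closed geodesics.

We claim that $\zeta=u^+$. This is clear if the other side is open. If it is closed, the argument for (5.1) gives $\zeta\le h\xi$. The element $f=hg$ fixes $u$ and maps $v$ into $(u,v)$. It is therefore parabolic, and it moves every cut in $(u,v)$ other than $u^+$ strictly towards $u$.

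If $\xi\le g\zeta$, then $\zeta\le h\xi\le f\zeta$, which forces $\zeta=u^+$.

If $\xi=g^+=z^-$, then $h\xi=f\xi$. Equality $\zeta=f\xi$ would make $\ell$ a lift of the curve that spirals into $p$ at both ends and encloses only the puncture below $u$. That curve is not allowable, so $\zeta<f\xi$. Unless $\zeta=u^+$, we now have $f\zeta<\zeta<f\xi<\xi$, and $f\ell$ crosses $\ell$. This proves the claim.

By (5.1), either $\ell=\{u^+,v^+\}$, or we are in the exceptional case and $\ell=\{u^+,z^-\}$. In the exceptional case, $\{u^+,v^+\}$ lifts a non-allowable curve. Hence $\ell$ is our leaf of $L$. ∎

## 6. Patterns with arbitrary coefficients

We multiply coefficient systems entry by entry. For a curve $L$ and $q\in\mathbb P$, let $q^L$ be the system with entries $q^{[\pm b_\gamma(T,L)]_+}$. For a family $c=(c_\delta)$ in $\mathbb P$, put
$$(\partial c)^\pm_\gamma(T)=c_\gamma^{-1}c_{\gamma'}^{-1}\prod_{\alpha\in T}c_\alpha^{[\pm b_{\alpha\gamma}(T)]_+}.$$
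Replacing each $x_\delta$ by $x_\delta/c_\delta$ multiplies the coefficients by $\partial c$ [FT, Proposition 3.1].

**Lemma 6.1.** *Given an exchange pattern with coefficients $p$, and any $T_0$, put $y_\alpha=p^+_\alpha(T_0)/p^-_\alpha(T_0)$. Let $X_\delta$ be the cluster variables with principal coefficients at $T_0$, specialized at $y$. Then $x_\delta=X_\delta/c_\delta$ for some $c_\delta\in\mathbb P$, and*
$$p=\partial c\cdot\prod_{\alpha\in T_0}y_\alpha^{L_\alpha}.\tag{6.1}$$

*Proof.* The $X_\delta$ are Laurent polynomials with subtraction-free expressions, so they remain nonzero after specialization. By (F4), they form a pattern with coefficients $\pi=\prod y_\alpha^{L_\alpha}$. The two patterns have the same $\hat y$-variables at $T_0$, hence everywhere [FT, Proposition 2.9].

Suppose that $X_\alpha=c_\alpha x_\alpha$ with $c_\alpha\in\mathbb P$ for all $\alpha\in T$; this holds at $T_0$ with $c_\alpha=1$. Equality of the $\hat y$-variables gives
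$$p^+_\gamma/p^-_\gamma=(\pi^+_\gamma/\pi^-_\gamma)\prod_\alpha c_\alpha^{b_{\alpha\gamma}(T)}.$$
So one choice of $c_{\gamma'}\in\mathbb P$ makes (6.1) true at $(T,\gamma)$ for both signs. Comparing the exchange relations gives $X_{\gamma'}=c_{\gamma'}x_{\gamma'}$. The lemma follows by induction along $\mathbf E$, the ratio $X_\delta/x_\delta$ being independent of the path. ∎

For a normalized pattern, $c_\delta$ is the value $F_\delta|_{\mathbb P}(y)$ of the $F$-polynomial [FZ, Theorem 3.7].

We need two further facts, conjectured in [FZ, Conjectures 7.12 and 6.10] and proved for skew-symmetric matrices in [DWZ, Theorem 1.7 and Section 9]. First, when the initial seed is mutated, the negated $\mathbf g$-vector of $x_\delta$ changes by the rule (F1). By (F4), the $\mathbf g$-vector with respect to $T$ is therefore $-\mathbf b(T,K_\delta)$. Second, for the initial seed $T$, the value of $F_\delta$ in $\operatorname{Trop}(q)$ at
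$$y_\gamma=q^{-1},\qquad y_\alpha=q^{[-b_{\gamma\alpha}(T)]_+}\quad(\alpha\neq\gamma)\tag{6.2}$$
is $q^{\min(0,g_\gamma)}$.

**Lemma 6.2.** *Let $\gamma\in T$ and $q\in\mathbb P$. Put $c_\delta=q^{-[b_\gamma(T,K_\delta)]_+}$, and define $y$ by (6.2). Then*
$$\partial c=q^{L_{\gamma'}}\prod_{\alpha\in T}(y_\alpha^{-1})^{L_\alpha}.$$

*Proof.* This is an identity of exponents, so we may take $\mathbb P=\operatorname{Trop}(q)$. By (F1) and (F4), the normalized pattern with coefficients $q^{L_{\gamma'}}$ has the ratios (6.2) at $T$. Apply Lemma 6.1 with initial seed $T$, and use the facts just quoted. ∎

*Proof of Theorem 3.1.* Call a coefficient system *laminar* if it agrees on $\mathcal X$ with a finite product of systems $q^{L_\delta}$. Products of laminar systems are laminar. By Lemma 6.1, part (a) reduces to showing that every $\partial c$ is laminar.

On $\mathcal X$, the system $\partial c$ depends only on the values of $c$ on a finite set $\Gamma$ of tagged arcs. We may thus assume that, on $\Gamma$, the family $c$ equals $q^{-1}$ at one arc $\delta_0$ and $1$ elsewhere.

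Apply Proposition 5.1 to $K_{\delta_0}$. Shear coordinates of curves are integers, so there is a pair $(T,\gamma)$ for which $[b_\gamma(T,K_\delta)]_+$ equals $1$ at $\delta_0$ and vanishes on the rest of $\Gamma$. Lemma 6.2 now shows that $\partial c$ is laminar.

For (b), consider a multiplicative relation among the $P^\pm_\gamma(T)$. It involves finitely many triangulations, and it holds separately in each variable $t_\delta$. By (a), it holds for the $p^\pm_\gamma(T)$. Thus the homomorphism exists, and it is unique because the $P^\pm_\gamma(T)$ generate $\mathbb P_\circ$.

By Lemma 6.1, the cluster variables of the universal pattern are Laurent polynomials over $\mathbb Z\mathbb P_\circ$. Their images satisfy the exchange relations of the given pattern, so they are the $x_\delta$. ∎

*Proof of Corollary 3.2.* Enlarge $\mathcal X$ to a finite connected set. Theorem 3.1(a) supplies $\mathbf L$ and positive weights. By [FT, Corollary 15.5], some point of $\overline{\mathcal T}(\mathbf S,\mathbf M,\mathbf L)$ has these weights and the prescribed laminated lambda lengths on one triangulation in $\mathcal X$. By [FT, Theorem 15.6], the exchange relations propagate the agreement through $\mathcal X$. ∎

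## 7. Closed curves in a null tangle

In this section and the next, $\Xi$ is a null tangle. By Proposition 5.1, no non-closed curve is a member. Hence all members are measured laminations, and $[u|v]_L$ is finite.

We extend all measures linearly to $\Xi$ and drop the subscript. For a closed geodesic $c$, let $i(c)$ be its intersection number with $\Xi$.

**Lemma 7.1.** *There is a function $\theta$ on vertices, invariant under deck transformations, such that*
$$[u|v]=\theta(u)+\theta(v)$$
*whenever $uv$ covers an arc or a boundary segment.*

*Proof.* In a flippable quadrilateral, both boxes have $\Xi$-measure zero by (4.1). Sorting leaves by how they split the four vertices gives
$$[u|vx]-[u|vy]=[uy|vx]-[ux|vy]=0,$$
$$[u|v]+[x|y]-[u|x]-[v|y]=2[ux|vy]=0.$$

Take an ideal triangulation without self-folded triangles. By the first identity, the quantities $[u|vx]$ agree for all triangles $uvx$ at $u$. Call their common value $\theta(u)$. Since $[u|v]=[u|vx]+[v|ux]$, the lemma holds for the edges of this triangulation.

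The second identity carries the lemma across flips. Any two ideal triangulations are connected by flips [FST, Proposition 3.8]. ∎

We extend the notation $[X|Y]$ to the case where $X$ or $Y$ is a lift of a closed geodesic. It then counts the separating leaves that are disjoint from $X$ and $Y$. Let $m(X,Y)$ be the measure of the leaves crossing both; it is zero if $Y$ is a vertex.

**Lemma 7.2.** *Let $A$ be a lift of a simple closed geodesic $c$, let $g$ generate its stabilizer, and let $w$ be the weight of $c$ in $\Xi$. For every vertex $u$,*
$$[u|gu]=2[u|A]+i(c).\tag{7.1}$$
*Let $D$ be a vertex, or a lift of a closed geodesic disjoint from $A$, on the side of $A$ opposite to $u$. For all large $k$,*
$$[u|g^kD]+[u|g^{-k}D]=2[u|A]+2[A|D]+2w+2k\,i(c)-m(A,D).\tag{7.2}$$

*Proof.* Both formulas hold for each member of $\Xi$ separately. The $\langle g\rangle$-orbits of leaves crossing $A$ have total measure $i(c)$.

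Each such orbit contains exactly one leaf separating $u$ from $gu$. A leaf disjoint from $A$ cuts off an interval $I$ on one side of $A$. The intervals $I$ and $gI$ are disjoint: the leaves do not cross, and nesting would force an end of the leaf to be fixed by $g$. So $I$ contains at most one of $u$ and $gu$. Such leaves contribute $[u|A]+[gu|A]=2[u|A]$, which proves (7.1).

The leaves that do not cross $A$ contribute $[u|A]+w+[A|D]$ to each term on the left of (7.2).

Now consider an orbit $\{g^j\ell\}$ crossing $A$. Say that a point is *ahead* of a leaf in this orbit if it is on the side of the attracting end of $A$. Index the orbit so that $u$ is ahead of $g^j\ell$ exactly when $j\le0$. There are integers $r$ and $e\ge0$ such that $D$ is ahead of $g^j\ell$ for $j\le r$, is crossed for $r<j\le r+e$, and is behind for $j>r+e$.

These integers are bounded, because the leaves crossing $A$ form a compact set modulo $g$. For large $k$, the orbit contains $k+r$ leaves separating $u$ from $g^kD$, and $k-r-e$ leaves separating $u$ from $g^{-k}D$. The total is $2k-e$. Integrating over orbits gives $2k\,i(c)-m(A,D)$. ∎

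**Proposition 7.3.** *For every simple closed geodesic $c$, both $i(c)$ and the weight $w$ of $c$ in $\Xi$ vanish.*

*Proof.* *Case 1: $c$ is nonseparating, or has marked points on both sides.* Choose an arc crossing $c$ once, with a lift $uv$ crossing $A$. The geodesics from $u$ to $g^kv$ cover its Dehn twists. So (7.2) with $D=v$ has constant left side $2\theta(u)+2\theta(v)$, and hence $i(c)=0$.

The geodesics from $u$ to $gu$ and from $v$ to $gv$ cover simple loops. By (7.1) and Lemma 7.1, we have $[u|A]=\theta(u)$ and $[A|v]=\theta(v)$. Now (7.2) gives $w=0$.

*Case 2: $c$ bounds a subsurface $Y$ without marked points.* Then $Y$ has positive genus. Choose a nonseparating simple closed geodesic $c_2\subset Y$, and a simple path $\tau$ in $Y$ from $c_1=c$ to $c_2$, meeting them only at its ends. They determine a pair of pants $Q$ with geodesic boundary $c_1,c_2,c_3$.

Let $A$ and $D$ be lifts of $c_1$ and $c_2$ joined by a lift of $\tau$. Let $u$ be joined to $A$ by a lift of a simple path outside $Y$.

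For each $k$, the vertex $u$ is joined to $g^kD$ by a lift of a simple path meeting $c_2$ only at its end. Going along this path, around $c_2$, and back gives a simple loop. Since $i(c_2)=0$ by Case 1, formula (7.1) for $c_2$ gives $[u|g^kD]=\theta(u)$. Thus (7.2) forces $i(c)=0$.

We now know that $i$ vanishes on all simple closed geodesics. In particular $[u|A]=\theta(u)$, and (7.2) becomes
$$2w=m(A,D)-2[A|D].\tag{7.3}$$

Each member of $\Xi$ meets the interior of $Q$ in disjoint simple arcs. Let $n_{jk}$ be the measure of those joining $c_j$ to $c_k$. The leaves crossing both $A$ and $D$ correspond to the arcs of type $12$. Only arcs of type $33$ cross $\tau$ essentially, and each crosses it once. Therefore $m(A,D)=n_{12}$ and $[A|D]=n_{33}$. Counting endpoints gives
$$0=i(c_3)-i(c_1)-i(c_2)=2(n_{33}-n_{12}-n_{11}-n_{22}).\tag{7.4}$$
It remains to choose $Q$ so that three of these four terms vanish for each member of $\Xi$.

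Suppose $Y$ has genus one. Then $c_2$ and $c_3$ are the same geodesic. An arc of type $22$ or $33$ would make the intersection numbers of that member with $c_2$ and $c_3$ unequal, so $n_{22}=n_{33}=0$. The members of $\Xi$ meet $Y$ in finitely many isotopy classes of arcs, and each class is disjoint from only one possible $c_2$. Any other choice of $c_2$ gives $n_{11}=0$.

Suppose $Y$ has higher genus. Fix $c_2$ and cut $Y$ along it. There are infinitely many isotopy classes of paths $\tau$, and an arc of type $11$, $12$ or $22$ in $Q$ determines the class of $\tau$. The members of $\Xi$ meet the cut surface in finitely many classes of arcs. So we can choose $\tau$ with $n_{11}=n_{12}=n_{22}=0$.

In both cases, (7.4) gives $n_{12}=n_{33}=0$ for $\Xi$. Then $w=0$ by (7.3). ∎

## 8. Irrational laminations in a null tangle

*Proof of Theorem 3.4(a).* By the preceding section, all members of $\Xi$ are irrational. Suppose there is one, with support $\Lambda$. Write $\Xi=\nu+\Xi'$, where $\nu$ collects the members supported on $\Lambda$. We shall show that the signed transverse measure $\nu$ is zero. This contradicts the linear independence of ergodic measures.

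*Step 1: a ray and a transversal.* Let $\Lambda'$ be the union of the supports of the members of $\Xi'$. By minimality it shares no leaf with $\Lambda$, so it meets each leaf of $\Lambda$ in a nowhere dense set. Choose a point $o\in\Lambda$ and an embedded ball of radius $R$ about $o$ that misses $\Lambda'$. Let $J$ be a geodesic segment centered at $o$, perpendicular to $\Lambda$ there, and of length less than $R/2$.

Join a marked point $p$ to a boundary leaf of $\Lambda$ by a simple path in the complement of $\Lambda$. Continue along that leaf, and straighten. This gives a simple geodesic $\rho$ starting at $p$, disjoint from $\Lambda$, and asymptotic to one of its leaves.

Let $z_1,z_2,\dots$ be the successive intersections of $\rho$ with $J$. They accumulate at every point of $\Lambda$ in the interior of $J$. Let $\epsilon_t=\pm1$ record the direction of crossing at $z_t$. Let $G_t$ be the $\Xi'$-measure of $\rho$ from $p$ to $z_t$, minus $\theta(p)$.

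If $J$ is short, then $\rho$ crosses it almost perpendicularly, since $\rho$ misses the leaf through $o$. Consider paths that follow $\rho$ or its reverse, and that may jump along $J$ and continue in the same direction. Successive jumps are at least $R$ apart. By the shadowing property of broken geodesics [CEG], we can take $J$ so short that every lift of such a path lies within $R/2$ of the geodesic with the same endpoints.

*Step 2: one equation for each close return.* Call $s<t$ *adjacent* if no $z_j$ with $j<t$ lies strictly between $z_s$ and $z_t$. We claim that then
$$\nu[z_s,z_t]+G_t-\epsilon_s\epsilon_tG_s=0,\tag{8.1}$$
where $\nu[z_s,z_t]$ is the measure of the subsegment of $J$ between the two points.

If $\epsilon_s=\epsilon_t$, let $\sigma$ be the simple closed curve that follows $\rho$ from $z_s$ to $z_t$ and jumps back to $z_s$.

If $\epsilon_s\ne\epsilon_t$, let $\sigma$ follow $\rho$ from $p$ to $z_t$, jump to $z_s$, and return along $\rho$ to $p$. Separating the two copies of the initial segment makes $\sigma$ a simple loop at $p$.

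In both cases $\sigma$ is a path as in Step 1, so its lifts have distinct ends. We check that each leaf of a member of $\Xi$ meets a lift $\tilde\sigma$ at most once.

Leaves of $\Lambda'$ miss the jumps. If one met $\tilde\sigma$ twice, there would be a jump between the two meeting points. By shadowing, the leaf would pass within $R/2$ of that jump, and so would enter the ball about a lift of $o$. This is impossible.

Leaves of $\Lambda$ meet only the jumps, each at most once. If $\sigma$ is a loop at $p$, there is just one jump. If $\sigma$ is closed, consecutive jumps of $\tilde\sigma$ lie on opposite sides of the complete lift of $\rho$ that joins them. These lifts are pairwise disjoint, so each separates all earlier jumps from all later ones. A leaf of $\Lambda$ misses them all, and hence meets at most one jump.

No leaf of an irrational lamination shares an end with $\tilde\sigma$. Thus a leaf meets $\tilde\sigma$ exactly when it separates its ends, and the transverse measure of $\sigma$ is its intersection number with $\Xi$.

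In the closed case, this measure is $\nu[z_s,z_t]+G_t-G_s$, and it vanishes by Proposition 7.3. In the other case it is $\nu[z_s,z_t]+G_t+G_s+2\theta(p)$, and it equals $2\theta(p)$ by Lemma 7.1. This proves (8.1).

*Step 3: three returns.* Put $H_t=\epsilon_tG_t$. Then (8.1) reads
$$H_s-H_t=\epsilon_t\,\nu[z_s,z_t].$$
Suppose $z_t$ has earlier points on both sides. Let $z_r$ and $z_s$ be its two nearest neighbors among them, with $r<s<t$. All three pairs are adjacent. Writing $\alpha=\nu[z_r,z_t]$ and $\beta=\nu[z_s,z_t]$, we get
$$H_r-H_t=\epsilon_t\alpha,\qquad H_s-H_t=\epsilon_t\beta,\qquad H_r-H_s=\epsilon_s(\alpha+\beta).$$
Hence $\epsilon_t(\alpha-\beta)=\epsilon_s(\alpha+\beta)$, so that $\alpha=0$ or $\beta=0$.

Let $N$ be the distribution function of $\nu$ on $J$. It is continuous, as $\Lambda$ has no closed leaves. We have shown that $N(z_t)$ equals $N(z_r)$ or $N(z_s)$.

Choose two of the points $z_j$ with a point of $\Lambda$ between them, and let $J'$ be the segment they bound. By induction on $t$, the function $N$ takes only finitely many values at the points $z_t\in J'$. These points accumulate on all of $\Lambda\cap J'$, and $N$ is constant on the gaps of $\Lambda$. So $N$ takes finitely many values on $J'$, and is therefore constant there.

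Every leaf of $\Lambda$ crosses $J'$. By holonomy invariance, $\nu=0$. ∎

## 9. Real coefficient rows

**Lemma 9.1.** *Every sequence of distinct allowable curves has a subsequence $(L_k)$ for which there are numbers $s_k\to\infty$ and a measured lamination $L$ with*
$$\mathbf b(T,L_k)/s_k\longrightarrow\mathbf b(T,L)\neq0\qquad\text{for all }T.$$
*The leaves of $L$ are limits of the geodesic representatives of the $L_k$.*

*Proof.* Represent each curve by a simple geodesic that is perpendicular to the boundary at its boundary ends and runs into the cusp at its spiraling ends. Doubling along the boundary shows that there are fixed cusp neighborhoods which these geodesics enter only to run straight into the cusp. Let $s_k$ be the length outside these neighborhoods. Then $s_k\to\infty$.

Along a subsequence, the transverse measures $L_k/s_k$ converge weakly to a lamination $L$ of length one. Each $L_k$ has at most two ends, so the limit gives no mass to the boundary or to the horocycles bounding the cusp neighborhoods. Thus $L$ has compact support in the interior.

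The number of crossings of $L_k$ with any fixed arc, divided by $s_k$, tends to the intersection number of that arc with $L$. A shear coordinate of $L_k$ is half an alternating sum of four such crossing numbers, up to a bounded error caused by the two ends. This proves convergence.

Finally, take a triangulation without self-folded triangles. A leaf of $L$ cannot turn the same way in every triangle, for it would run into a marked point. So some box has positive measure, and the shear coordinates are nonzero. By (F1), they are nonzero for every $T$. ∎

*Proof of Theorem 3.4(b).* Uniqueness follows from part (a). Mutation is additive on sign-coherent vectors, so (F1) and (F2) give the assertion for integral $\mathbf a$. Scaling gives it for rational $\mathbf a$.

For real $\mathbf a$, choose rational $\mathbf a_k\to\mathbf a$, represented by tangles $\sum_jw_{kj}L_{kj}$. The number of pairwise compatible curves is bounded. After passing to a subsequence, we may assume that $j$ runs over a fixed finite set, and that for each $j$ the curves $L_{kj}$ are either all equal or all distinct.

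In the first case, put $s_{kj}=1$ and $L_j=L_{kj}$. In the second, take $s_{kj}$ and $L_j$ from Lemma 9.1. Sign-coherence gives
$$w_{kj}\,\|\mathbf b(T_0,L_{kj})\|_1\le\|\mathbf a_k\|_1.$$
Hence the numbers $w_{kj}s_{kj}$ are bounded, and we may assume that they converge to $w_j\ge0$. In the limit,
$$[\pm a_\gamma(T)]_+=\sum_jw_j\,[\pm b_\gamma(T,L_j)]_+ .$$

Limits of non-crossing geodesics do not cross. Splitting the measured laminations $L_j$ into ergodic components therefore yields pairwise compatible indecomposable laminations with nonnegative weights. By sign-coherence, the resulting tangle represents $\mathbf a$. ∎

*Proof of Corollary 3.5.* In the language of [R1], a null tangle is a $B(T_0)$-coherent linear relation. Theorem 3.4 says that the indicated vectors form a positive basis for $B(T_0)$ over $\mathbb Z$, $\mathbb Q$ or $\mathbb R$. A basis is the same thing as a system of universal geometric coefficients [R1, Theorem 4.4].

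The existence of a positive real basis implies that the mutation fan is simplicial, with one basis vector in each ray [R1, Corollary 6.13]. A set of vectors lies in one cone exactly when it remains sign-coherent under all mutations [R1, Proposition 5.30].

Pairwise compatible laminations have this property. Conversely, if $L_1,\dots,L_r$ have it, then $\sum L_j$ represents $\sum\mathbf b(T_0,L_j)$. They are then pairwise compatible by Theorem 3.4(b). ∎

**Remark 9.2** (*Lambda lengths for real coefficient rows*). Let finitely many real rows $\mathbf a_j$, with coefficient variables $q_j>0$, be represented by the tangles $\sum_Lw_{jL}L$. Give $L$ the weight $q_L=\prod_jq_j^{w_{jL}}$. Let $\mathbf L$ consist of the curves that occur, and choose a lift $\overline{\mathbf L}$. Then the exchange relations defined by these rows are satisfied, in all seeds, by
$$x_\delta=x_{\overline{\mathbf L}}(\delta)\prod_{L\text{ irrational}}q_L^{\,i(L,\delta)/2},$$
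where $x_{\overline{\mathbf L}}(\delta)$ is the laminated lambda length and $i(L,\delta)$ is the intersection number.

Indeed, by [FT, Theorem 15.6], it suffices to check that multiplying each $x_\delta$ by $q^{i(L,\delta)/2}$ multiplies the coefficients by $q^{[\pm b_\gamma(T,L)]_+}$. For closed multicurves this follows from the same theorem. It extends to all measured laminations by homogeneity and continuity.
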